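\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\Div}{\operatorname{Div}}

\begin{document}

\title[Completeness and undecidability for monotone quantities]{Completeness and undecidability for monotone quantities of the heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
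We determine how far monotone quantities for positive solutions of the heat equation can be generated algebraically. We consider Brascamp--Lieb type products of solutions, weighted by arbitrary polynomials in their normalised derivatives. Such a quantity is monotone if and only if, up to an arbitrarily small error, its time derivative is a divergence plus a sum of squares drawn from a hierarchy that begins with the Li--Yau inequality. On the other hand, no effective system of rules generates all monotone quantities exactly. Monotonicity is algorithmically undecidable, even for integrals of polynomials in one positive solution on the line and its derivatives.
\end{abstract}

\maketitle

\section{Introduction}

A heat-flow proof of an inequality begins with a functional that moves in one direction along the flow. The entropy power inequality \cite{Stam}, the Brascamp--Lieb inequality \cite{CLL}, \cite{BCCT} and the non-endpoint multilinear Kakeya inequality \cite{BCT} were all proved in this way, and each time the functional had to be found by hand. Bennett and Bez \cite{BB} proposed a systematic alternative, in which monotone quantities are built from closure properties of supersolutions, supplemented by the Li--Yau inequality \cite{LY}. They also identified two kinds of quantity that their rules do not reach: those involving \emph{differences}, and those involving \emph{derivatives}. This leaves two questions. Is there a framework that accommodates both? And can any framework produce \emph{every} monotone quantity?

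In this paper we answer the first question positively and the second negatively. We describe a calculus with two rules, integration by parts and the positivity of certain squares. For a class containing the Brascamp--Lieb functionals, the Dirichlet energy, the Fisher information and all of its time derivatives, we prove that this calculus accounts for every monotone quantity, up to an error that may be made arbitrarily small. We then show that exact completeness is impossible, for this calculus or any other effective one. Derivatives alone, or differences alone, suffice to encode an arbitrary Diophantine equation.

The calculus is set up in Section \ref{s:calculus}. The two main theorems are stated in Section \ref{s:main} and proved in Section \ref{s:proofs}. Section \ref{s:further} contains some consequences, and Section \ref{s:context} discusses earlier work and the limitations of our results.

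\section{An algebraic calculus}\label{s:calculus}

Fix linear maps $L_j:\R^n\to\R^{n_j}$, $1\le j\le m$, with $\bigcap_j\ker L_j=\{0\}$, exponents $p_j>0$ and an integer $k\geq1$. Let $\Omega_j=\{1,\dots,k\}\times\R^{n_j}$. An \emph{input} is a tuple of nonzero, finite, compactly supported positive measures $\mu_j$ on $\Omega_j$. It determines the solutions
\[
u_{j,l}(t,\cdot)=H_t*\mu_j(\{l\}\times\cdot),\qquad u_j=\sum_{l=1}^ku_{j,l}
\]
of $\partial_tu=\Delta u$, where $H_t$ is the heat kernel. We study the quantities
\begin{equation}\label{e:Q}
Q(t)=\int_{\R^n}U\,P\Big(t;\frac{\partial^\alpha u_{j,l}}{u_j}(t,L_jx)\Big)\,\mathrm{d}x,\qquad U(t,x)=\prod_{j=1}^mu_j(t,L_jx)^{p_j}.
\end{equation}
Here $P$ is a polynomial in finitely many of the indicated ratios, with coefficients that are $C^1$ in $t>0$ and of either sign. We call $Q$ \emph{monotone} if it is nondecreasing on $(0,\infty)$ for every input. Since $U$ has gaussian decay and the ratios grow at most polynomially, we may differentiate under the integral sign and integrate by parts freely.

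The class \eqref{e:Q} contains the anisotropic geometric means of \cite{BB}, as diffusion matrices may be absorbed into the $L_j$. It also contains $\int|\nabla u|^2$ and $\int|\nabla u|^2/u$, and, with $k=2$, quantities such as $\int(u-v)^2$ and $\int uv/(u+v)$.

\subsection{Moments}
To each $(t,x)$ we attach probability measures $\pi_j$ on $\Omega_j$, given by
\[
\pi_j(g)=\frac1{u_j(t,L_jx)}\int g\Big(l,\frac{a-L_jx}{\sqrt{2t}}\Big)H_t(L_jx-a)\,\mathrm{d}\mu_j(l,a).
\]
We denote the variable in $\Omega_j$ by $(l,z)$. If $\mathrm{He}_\alpha$ are the Hermite polynomials, then
\[
(2t)^{|\alpha|/2}\,\frac{\partial^\alpha u_{j,l}}{u_j}(t,L_jx)=\pi_j\big(1_l\,\mathrm{He}_\alpha(z)\big).
\]
Thus polynomials in the ratios are the same thing as polynomials in the moments of $\pi=(\pi_1,\dots,\pi_m)$.

By a polynomial on $\Omega_j$, or on a product of such spaces, we mean a function that is a polynomial on each connected component. Let $\Pi$ be the set of all tuples $\pi$ of probability measures having all exponential moments. Let $\cA$ be the algebra of functions on $\Pi$ generated by the maps $\pi\mapsto\pi_j(g)$, with $g$ a polynomial. By the heat equation,
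\[
\partial_t(UP)=U\,\dot P_t(\pi)
\]
for an explicit element $\dot P_t\in\cA$. Parabolic rescaling shows that, for $R\in\cA$, the validity of $\int UR(\pi)\,\mathrm{d}x\geq0$ for all inputs does not depend on the time. When studying it we take $t=\frac12$.

\subsection{Squares}
Let $\Omega=\Omega_1\times\dots\times\Omega_m$. If $F$ is a polynomial on $\Omega^N$ with coefficients in $\cA$, we write $\langle F\rangle\in\cA$ for its integral against $(\pi_1\otimes\dots\otimes\pi_m)^{\otimes N}$. A \emph{square} is an element of the form $\langle F^2\rangle$. Squares are nonnegative, and so each of them expresses a differential inequality satisfied by all positive solutions. For a single solution $u$, and two independent samples $z,z'$ from $\pi$,
\[
\tfrac12\big\langle(\xi\cdot(z-z'))^2\big\rangle=\xi\cdot(2tD^2\log u+I)\xi .
\]
This is the matrix form of the Li--Yau inequality. Polynomials of higher degree give inequalities for higher derivatives.

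\subsection{Divergences}
For $h\in\R^n$ and $\pi\in\Pi$ define $T_h\pi\in\Pi$ and $J_h(\pi)>0$ by
\[
(T_h\pi)_j(g)=\frac{\pi_j\big(g(l,z-L_jh)e^{L_jh\cdot z}\big)}{\pi_j(e^{L_jh\cdot z})},\qquad
J_h(\pi)=\prod_j\pi_j\big(e^{L_jh\cdot z-|L_jh|^2/2}\big)^{p_j}.
\]
Then $T_{x+h}=T_xT_h$ and $J_{x+h}=J_h\cdot(J_x\circ T_h)$. At time $\frac12$, moving from $x$ to $x+h$ replaces $\pi$ by $T_h\pi$ and multiplies $U$ by $J_h(\pi)$. Let
\[
\cD\Phi=\nabla_h\big(J_h\cdot\Phi\circ T_h\big)\big|_{h=0}.
\]
For $\Phi=\varphi(\pi_{j_1}(g_1),\dots,\pi_{j_s}(g_s))$ this reads
\begin{equation}\label{e:D}
\cD\Phi=\Phi\sum_jp_jL_j^*\pi_j(z)+\sum_i\partial_i\varphi\;L_{j_i}^*\big[\pi_{j_i}(zg_i-\nabla g_i)-\pi_{j_i}(z)\pi_{j_i}(g_i)\big].
\end{equation}
In particular $\cD$ maps $\cA$ to $\cA^n$. A \emph{divergence} is an element $\Div G=\sum_{i=1}^n\cD_iG_i$ with $G\in\cA^n$. Since $U\Div G=\operatorname{div}(UG)$, it integrates to zero against $U$.

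Let $\cC\subset\cA$ be the convex cone generated by the squares and the divergences. If $\dot P_t\in\cC$ for every $t$, then $Q$ is monotone.

\begin{example}
Let $Q=t^{n(p-1)/2}\int u^p$ with $p\geq1$. At $t=\frac12$, up to a positive factor,
\[
\dot P_t=\tfrac{p-1}2\langle|z-z'|^2\rangle+\Div\pi(z)\in\cC.
\]
More generally, the identity behind the closure property for anisotropic geometric means in \cite{BB} writes $\dot P_t$ as a divergence plus squares of degree two. The Dirichlet energy and the Fisher information are covered too: their rates of decrease are $2\int u^2|D^2u/u|^2$ and $2\int u|D^2\log u|^2$.
\end{example}

\section{Completeness and undecidability}\label{s:main}

\subsection{Completeness}
Let $c=\frac14\min(1,p_1,\dots,p_m)$ and
\[
\Theta_r=\sum_{j=1}^m\sum_{s=0}^r\frac{c^s}{s!}\,\pi_j(|z|^{2s})\in\cA.
\]
We have $1\le\pi_j(e^{|z|^2/4})=2^{n_j/2}u_j(2t,L_jx)/u_j(t,L_jx)$. Jensen's inequality therefore gives
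\begin{equation}\label{e:error}
0\le U(t,x)\,\Theta_r\le m\,2^{\frac12\sum_jp_jn_j}\,U(2t,x),
\end{equation}
uniformly in $r$.

\begin{theorem}\label{t:complete}
For $R\in\cA$ the following are equivalent.
\begin{enumerate}
\item[(i)] $\int_{\R^n}UR(\pi)\,\mathrm{d}x\geq0$ for every input.
\item[(ii)] For every $\varepsilon>0$ there exists $r$ such that $R+\varepsilon\Theta_r\in\cC$.
\end{enumerate}
Consequently, the quantity \eqref{e:Q} is monotone if and only if $R=\dot P_t$ satisfies \textup{(ii)} for every $t>0$.
\end{theorem}

In view of \eqref{e:error}, monotonicity always comes from a pointwise differential inequality
\[
\partial_t(UP)\geq\operatorname{div}(UG)-\varepsilon\,U(2t,\cdot),
\]
whose flux depends on finitely many derivatives and whose proof is a polynomial identity. When $P$ is a power of $t$ times a fixed element of $\cA$, one value of $t$ suffices. For a given $\varepsilon$ and a given bound on the degrees, the search for the identity is a semidefinite programme.

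\subsection{Undecidability}
For a function $u$ on $\R^2$ consider the Brascamp--Lieb type integrals
\[
\Sigma_j(u)=\int_{\R^{2j}}\prod_{i=1}^ju(x_i,y_i)\,u(x_{i+1},y_i)\,\mathrm{d}x\,\mathrm{d}y,\qquad x_{j+1}=x_1.
\]
As before, monotone means nondecreasing for all solutions whose initial data are nonzero, finite, compactly supported positive measures.

\begin{theorem}\label{t:undecidable}
Let $\cS\subset\N$ be recursively enumerable. In each of the following cases there is a polynomial $P$ with integer coefficients such that, for $\nu\in\N$, the quantity $Q_\nu$ is monotone if and only if $\nu\notin\cS$.
\begin{enumerate}
\item[(a)] $Q_\nu=\int_{\R^n}u\,P(\nu;\partial^\alpha u/u)$, for any given $n\geq2$.
\item[(b)] $Q_\nu=\int_{\R^n}P(\nu;\partial^\alpha u)$ with $P(\nu;0)=0$, for any given $n\geq1$.
\item[(c)] $Q_\nu=P(\nu;\Sigma_1(u),\dots,\Sigma_M(u),\Sigma_1(v))$, for two solutions $u,v$ on $\R^2$.
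\end{enumerate}
\end{theorem}

Case (a) lies within the scope of Theorem \ref{t:complete}. Cases (a) and (b) involve one solution and no explicit dependence on time, while (c) involves no derivatives. Since there are recursively enumerable sets that are not computable, monotonicity is undecidable in each case, even when the order and degree of $P$ are bounded.

\section{Proofs of Theorems \ref{t:complete} and \ref{t:undecidable}}\label{s:proofs}

\subsection{Proof of Theorem \ref{t:complete}}
If (ii) holds, then $\int UR\geq-C\varepsilon\int U(2t,\cdot)$ for every $\varepsilon>0$, by \eqref{e:error}, and (i) follows. For the converse we suppose that (ii) fails and construct an input for which $\int UR<0$.

\emph{Step 1: a separating functional.} For polynomials on $\Omega^N$, write $f\preceq g$ if $g-f$ is a sum of squares of polynomials. Iterating $\pm2fg\preceq f^2+g^2$ gives
\[
\pm f_1\cdots f_s\preceq\frac1s\sum_if_i^s
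\]
whenever $s\geq2$ is a power of two. We apply this with each $f_i$ a coordinate, the indicator of a component, or $1$, and integrate. It follows that for each $\Phi\in\cA$ there are $C$ and $r$ with $C\Theta_r\pm\Phi\in\cC$. Since also $\Theta_{r+1}-\Theta_r\in\cC$, the formula
\[
\mathcal{N}(\Phi)=\inf\{\lambda\geq0:\lambda\Theta_r-\Phi\in\cC\text{ for some }r\}
\]
defines a finite sublinear functional on $\cA$.

The failure of (ii) means that $\mathcal{N}(-R)>0$. By the Hahn--Banach theorem there is a linear functional $\Lambda\le\mathcal{N}$ with $\Lambda(R)<0$. It is nonnegative on $\cC$, it vanishes on divergences, and $\Lambda(\Theta_r)\le1$ for all $r$. Every element of $\cA$ is of the form $\langle F\rangle$ with $F$ a real polynomial, and $(\Lambda\langle F\rangle)^2\le\Lambda(1)\,\Lambda\langle F^2\rangle$. Hence $\Lambda(1)>0$. After rescaling we have
\begin{equation}\label{e:Lambda}
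\Lambda(1)=1,\qquad\Lambda(R)<0,\qquad\sup_r\Lambda(\Theta_r)<\infty.
\end{equation}

\emph{Step 2: a random tuple of measures.} We use Nussbaum's theorem \cite{Nussbaum}: a linear functional $\ell$ on $\R[x_1,\dots,x_d]$ that is nonnegative on squares, and satisfies $\sum_s\ell(x_i^{2s})^{-1/2s}=\infty$ for each $i$, is integration against a unique positive measure. By \eqref{e:Lambda}, this applies to $F\mapsto\Lambda\langle F\rangle$ on each component of $\Omega^N$, the even moments being $O(s!\,c^{-s})$.

We obtain probability measures $\sigma_N$ on $\Omega^N$. By uniqueness, they are symmetric under permutations of the $N$ factors and are consistent as $N$ varies. By the de Finetti--Hewitt--Savage theorem \cite{HS}, there is a random probability measure $\varpi$ on $\Omega$ such that $\sigma_N=\E\,\varpi^{\otimes N}$ for all $N$. Let $\pi_j$ be its marginal on $\Omega_j$. A product of moments can be represented using a separate copy of $\Omega$ for each factor, so
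\begin{equation}\label{e:random}
\Lambda(\Phi)=\E\,\Phi(\pi)\quad(\Phi\in\cA),\qquad\E\,\pi_j(e^{c|z|^2})<\infty.
\end{equation}
In particular $\pi\in\Pi$ almost surely.

\emph{Step 3: invariance.} We claim that
\begin{equation}\label{e:invariance}
\E\big[J_x(\pi)\,\Phi(T_x\pi)\big]=\E\,\Phi(\pi)
\end{equation}
for all $x\in\R^n$ and all nonnegative measurable $\Phi$. By \eqref{e:random} and Jensen's inequality, each $\pi_j(e^{C|z|})$ has finite moments of all orders. Together with \eqref{e:D}, this supplies a dominating function for each of the limits below.

We know that $\E\,\cD\Phi=0$ for $\Phi=\varphi(\pi_{j_1}(g_1),\dots,\pi_{j_s}(g_s))$ when $\varphi$ and the $g_i$ are polynomials. We extend this identity in four stages.

First, by Taylor expansion, the $g_i$ may be trigonometric polynomials on each component. Second, the arguments of $\varphi$ are then bounded, so by the Weierstrass theorem $\varphi$ may be any $C^1$ function.

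Third, let $g$ be $C^1$ with $|g|+|\nabla g|\le Ce^{C|z|}$. Cut it off smoothly to $|z|\le\rho$, extend it with period $4\rho$, and approximate in $C^1$. This exhibits $g$ as a $C^1_{\mathrm{loc}}$ limit of trigonometric polynomials obeying a uniform bound of the same form. So the identity holds for all such $g_i$ when $\varphi\in C^1_c$.

Fourth, removing a cutoff from $\varphi$, we may take it to be a monomial in which the arguments of the form $\pi_j(e^{h\cdot z})$ carry arbitrary real exponents. Negative exponents are harmless because $\pi_j(e^{h\cdot z})^{-1}\le\pi_j(e^{-h\cdot z})$.

Now let $\Phi$ be a finite, possibly empty, product of factors $\pi_j(g)$ with $g\in C_c^1$. The function $\Phi_x=J_x\cdot\Phi\circ T_x$ is of the type just allowed. The relations for $T_{x+h}$ and $J_{x+h}$ give $\nabla_x\Phi_x=\cD\Phi_x$. Thus $\nabla_x\E\,\Phi_x=0$, which is \eqref{e:invariance} for these $\Phi$. They form a multiplicative class of bounded functions generating the $\sigma$-algebra, and the claim follows.

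\emph{Step 4: localisation.} For $\rho>0$ consider the random input
\[
\mu_j^\rho=(2\pi)^{n_j/2}\,1_{\{|z|\le\rho\}}\,e^{|z|^2/2}\,\pi_j.
\]
Let $I_\rho$ be the corresponding value of $\int UR$ at time $\frac12$, with $I_\rho=0$ if some $\mu_j^\rho$ vanishes. Put $A_j=\{(l,z):|z+L_jx|\le\rho\}$ and
\[
\Psi_{\rho,x}(\pi)=R\big(\pi_1(\cdot\,|A_1),\dots,\pi_m(\cdot\,|A_m)\big)\prod_j\pi_j(A_j)^{p_j},
\]
interpreted as zero if some $\pi_j(A_j)=0$. The integrand of $I_\rho$ at $x$ is exactly $J_x(\pi)\Psi_{\rho,x}(T_x\pi)$.

By H\"older's inequality there is $D$ such that $|R(\pi)|\le C\prod_j\pi_j((1+|z|)^D)$ on $\Pi$. With $s=\min(1/m,p_1,\dots,p_m)$, Jensen's inequality gives
\[
|\Psi_{\rho,x}(\pi)|\le C\prod_j\pi_j\big(1_{A_j}(1+|z|)^{D/s}\big)^s.
\]
Let $\|x\|=\max_j|L_jx|$, which is a norm. For some $j$ we have $|z|\geq\|x\|-\rho$ on $A_j$. Hence, by \eqref{e:random} and H\"older's inequality,
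\[
\E|\Psi_{\rho,x}|\le C\exp\big(-c'(\|x\|-\rho)_+^2\big)
\]
for some $c'>0$. Moreover $\E\,\Psi_{\rho,\rho\xi}\to\E R(\pi)$ as $\rho\to\infty$ whenever $\|\xi\|<1$. By \eqref{e:invariance} and dominated convergence,
\[
\rho^{-n}\,\E I_\rho=\int_{\R^n}\E\,\Psi_{\rho,\rho\xi}\,\mathrm{d}\xi\;\longrightarrow\;|\{\|\xi\|\le1\}|\;\Lambda(R)<0.
\]
So $I_\rho<0$ for some $\rho$ and some realisation of $\pi$, and (i) fails. \qed

\subsection{An arithmetic lemma}
For the rest of this section the notation of Section \ref{s:calculus} is not needed, and we reuse its letters. We construct \emph{nonincreasing} quantities; Theorem \ref{t:undecidable} follows on changing the sign of $P$. Constants never depend on $\nu$ or on the solution, except in the asymptotic expansions for test data.

By the Davis--Putnam--Robinson--Matiyasevich theorem \cite{Mat}, there is an integer polynomial $D(\nu,a_1,\dots,a_k)$, of some degree $d_0\geq1$, such that $\nu\in\cS$ if and only if $D(\nu,\cdot)$ has a zero in $\Z^k$. Using the four squares theorem we may take $D$ even in each $a_j$, so that zeros in $\Z^k$ and in $\N^k$ exist simultaneously. Our first lemma turns the absence of a zero into the positivity of a family of Schr\"odinger operators.

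\begin{lemma}\label{l:arithmetic}
There are $m\in\N$ and a nonnegative integer polynomial $W(\nu;c,c')$, where $c,c'\in\R^m$, with the following properties.
\begin{enumerate}
\item[(i)] If $\nu\in\N\setminus\cS$, then for every smooth $c:\R\to\R^m$ and every $\chi\in H^1(\R;\mathbb{C})$,
\[
\int|\chi|^2\le A\int\big(|\chi'|^2+W(\nu;c,c')|\chi|^2\big),\qquad A=400.
\]
\item[(ii)] If $\nu\in\cS$, there is a smooth $c:\R\to\R^m$ with $W(\nu;c,c')\equiv0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $c$ consist of $a\in\R^k$ and the complex numbers $z_0,z_1,\dots,z_k,s_1,\dots,s_k$. For $1\le j\le k$ put
\[
e_0=|z_0|^2-1,\qquad e_j=|z_j-1|^2+|s_j|^2-(1+a_j^2)|z_0-1|^2.
\]
Let $\rho^2=1+\nu^2+|a|^2$ and
\begin{gather*}
E=|a'|^2+|z_0'-iz_0|^2+\sum_{j=1}^k|z_j'-ia_jz_j|^2+\sum_{j=0}^k\big(e_j^2+(e_j')^2\big),\\
W=D(\nu,a)^2+B\rho^{4d_0}E,
\end{gather*}
where $B$ is a large integer.

For (ii), let $a$ be an integer zero and take $z_0=e^{ix}$, $z_j=e^{ia_jx}$. Then $z_j-1=(z_0-1)\omega_j$, where $\omega_j$ is a trigonometric polynomial with $|\omega_j|\le|a_j|$. Take $s_j=(z_0-1)(1+a_j^2-|\omega_j|^2)^{1/2}$.

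For (i), we first show that $\int_IW\geq1$ for every interval $I$ of length $14$. Suppose not. Then $\int_I|a'|^2<1$, so on $I$ the function $\rho$ is comparable to a constant $\rho_0$. Therefore $\int_IE\le C\eta^2$, where $\eta=B^{-1/2}\rho_0^{-2d_0}$. It follows that, uniformly on $I$,
\[
a=a^*+O(\eta),\qquad e_j=O(\eta),\qquad z_0(x)=e^{i(x-x_0)}+O(\eta)
\]
for some constants $a^*$ and $x_0$. As $14>4\pi$, we may assume that $x_0$ and $x_0+2\pi$ lie in $I$. At both points,
\[
|z_j-1|^2\le C\rho_0^2\eta^2+C\eta\le C\eta.
\]
The derivative of $z_je^{-i\int a_j}$ has norm $O(\eta)$ in $L^1(I)$, and so $e^{2\pi ia_j^*}=1+O(\eta^{1/2})$. Thus $a$ stays within $O(\eta^{1/2})$ of a point $\mathbf{n}\in\Z^k$, and
\[
|D(\nu,a)-D(\nu,\mathbf{n})|\le C\rho_0^{d_0-1}\eta^{1/2}\le CB^{-1/4}\le\tfrac12
\]
for $B$ large. Since $|D(\nu,\mathbf{n})|\geq1$, we get $\int_ID^2>1$, a contradiction.

Consequently $\min_I|\chi|^2\le\int_IW|\chi|^2$. Also $\int_I|\chi|^2\le28\min_I|\chi|^2+392\int_I|\chi'|^2$. Summing over a partition of $\R$ into such intervals proves (i).
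\end{proof}

The plan for (a) and (b) is to build a quantity whose dissipation at high frequency is the Schr\"odinger form in Lemma \ref{l:arithmetic}, and then to absorb all errors using terms of lower order. We write $a^\sharp=\partial_ta+\Delta a$.

\subsection{Proof of Theorem \ref{t:undecidable}(a)}
If $g$ is a derivative of $u$ and $h=g/u$, then $(\partial_t-\Delta)(uh^2)=-2u|\nabla h|^2$. Hence, for any polynomial $a$ in the ratios $\partial^\alpha u/u$,
\begin{equation}\label{e:basic-a}
\ddt\int u\,a\,h^2=\int u\big(-2a|\nabla h|^2+a^\sharp h^2\big).
\end{equation}
Let $N=m+4$, and put
\begin{gather*}
r_l=\frac{\partial_2^lu}u,\qquad b=\frac{\partial_1u}u,\qquad w=r_{N+1},\qquad z=\frac{\partial_1\partial_2^{N+1}u}u=\partial_1w+bw,\\
c=(r_1,\dots,r_m),\qquad V=W(\nu;c,\partial_1c)+b^2,\qquad P_0=3A(z^2+Vw^2)-w^2.
\end{gather*}
Let $X=(\partial^\alpha u/u)_{1\le|\alpha|\le N}$ and $Y=1+\nu^2+|X|^2$. By \eqref{e:basic-a},
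\begin{equation}\label{e:main-a}
\ddt\int uP_0=2\int u\big[|\nabla w|^2-3A(|\nabla z|^2+V|\nabla w|^2)\big]+3A\int uV^\sharp w^2.
\end{equation}
Here $V^\sharp$ involves derivatives of $u$ of order at most $N-1$. For $e\geq1$ we also have
\begin{equation}\label{e:convex-a}
\ddt\int uY^e=-\sum_l\int u\,D_X^2(Y^e)(\partial_lX,\partial_lX)\le-2\int uY^{e-1}|\nabla X|^2.
\end{equation}

\emph{The case $\nu\notin\cS$.} Apply Lemma \ref{l:arithmetic}(i), on each line parallel to the first axis, to $\chi=\sqrt u\,\partial_lw$. As
\[
\partial_1\chi=\sqrt u\,\big(\partial_lz-\tfrac12b\,\partial_lw-w\,\partial_lb\big),
\]
we obtain
\[
\int u|\nabla w|^2\le3A\int u\big(|\nabla z|^2+V|\nabla w|^2+|\nabla b|^2w^2\big).
\]
So \eqref{e:main-a} is at most $C\int uY^dw^2$, for some integer $d$.

Iterating $r_{l+1}=\partial_2r_l+r_1r_l$ gives $w=r_1^{N+1}+\sum_{l=1}^Nr_1^{N-l}\partial_2r_l$, so that $w^2\le2r_1^{2N+2}+CY^N|\nabla X|^2$. Since $ur_1=\partial_2u$, an integration by parts gives
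\[
\int uY^dr_1^{2N+2}=-\int u\,\partial_2\big(Y^dr_1^{2N+1}\big)\le C\int uY^dr_1^{2N}|\nabla X|.
\]
By the Cauchy--Schwarz inequality, the left-hand side is at most $C\int uY^{d+N}|\nabla X|^2$. Thus
\[
\ddt\int uP_0\le C\int uY^{d+N}|\nabla X|^2.
\]
In view of \eqref{e:convex-a}, the quantity $Q_\nu=\int uP$ with $P=P_0+C_0Y^{d+N+1}$ is nonincreasing, for a suitable integer $C_0$ independent of $\nu$.

\emph{The case $\nu\in\cS$.} Let $c$ be as in Lemma \ref{l:arithmetic}(ii), and choose $\psi_1\in C_c^\infty(\R)$ with $3A\int(\psi_1')^2<\int\psi_1^2$. Let $f_0$ be smooth and positive, gaussian outside a compact set, and equal to $1+\sum_lc_l(x_1)x_2^l/l!$ near $\operatorname{supp}\psi_1\times\{0\}\times[-1,1]^{n-2}$. On that set $f_0=1$ and $V[f_0]=0$. Multiplying $\psi_1(x_1)$ by a sufficiently narrow bump in $x_2$, and by a bump in the remaining variables, we obtain $\psi\in C_c^\infty(\R^n)$ with
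\[
\kappa:=\int f_0^{-1}\big[\psi^2-3A\big((\partial_1\psi)^2+V[f_0]\psi^2\big)\big]>0.
\]
Take the initial datum $f=f_0+\lambda^{-N}\psi\cos\lambda x_2$. As $\lambda\to\infty$, its derivatives of order less than $N$ converge uniformly to those of $f_0$. On $\operatorname{supp}\psi$ we have $X=O(1)$, while $\nabla X$ and $w$ are $O(\lambda)$. So \eqref{e:convex-a} and the last term of \eqref{e:main-a} are $O(\lambda^2)$. In $\nabla w$ and $\nabla z$ the leading terms are those in which all $N+2$ derivatives in $x_2$ fall on the cosine. Therefore
\[
Q_\nu'(0)=\kappa\lambda^4+o(\lambda^4)>0
\]
for large $\lambda$. Fix such a $\lambda$.

The ratios $\partial^\alpha u/u$ for this datum are polynomially bounded, uniformly for $0\le t\le1$, so $Q_\nu'(t)>0$ for some $t>0$. Finally replace $f$ by $f1_{\{|x|\le\rho\}}$. The integrand of $Q_\nu'(t)$ converges pointwise as $\rho\to\infty$. By the moment representation of Section \ref{s:calculus} it is dominated by $C\big((1+|\cdot|)^CH_t\big)*f$. So $Q_\nu'(t)>0$ for a compactly supported datum too. \qed

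\subsection{Proof of Theorem \ref{t:undecidable}(b)}
Primes now denote $\partial_1$. On the line there is no second variable in which to store the functions $c_j$, so we store them in the amplitudes of oscillations.

\begin{lemma}\label{l:encode}
There are integer polynomials $C_1[w],\dots,C_m[w]$ in $w,w',w'',\dots$ with the following property. For any smooth $c:\R\to\R^m$ and any compact interval $J$, there is a sequence of smooth real functions $w$ along which $C_j[w]\to c_j$ in $C^1(J)$ for all $j$.
\end{lemma}

\begin{proof}
Let $M=2m$. For $1\le j\le M$ define
\[
q_j(\xi)=\prod_{|l|\le M,\ l\neq j}(\xi-l)^2=\sum_{s=2}^{4M}q_{j,s}\xi^s,\qquad Z_j[w]=\sum_sq_{j,s}\,w^{4M-s}(-i\partial_1)^sw.
\]
Given smooth real functions $A_1,\dots,A_M$, let $w=\omega+2\omega^{-4M}\sum_{l=1}^MA_l(x)\cos l\omega x$. Then $w/\omega=1+O(\omega^{-4M})$ in $C^1(J)$, and so
\[
Z_j[w]=\sum_{0<|l|\le M}e^{il\omega x}\,q_j(l-i\omega^{-1}\partial_1)A_{|l|}+O(\omega^{1-4M})\quad\text{in }C^1(J).
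\]
Since $q_j$ has a double zero at each $l\neq j$, it follows that
\[
e^{-ij\omega x}Z_j[w]=q_j(j)A_j+O(\omega^{-1})\quad\text{in }C^1(J).
\]
Thus $|Z_j[w]|^2\to q_j(j)^2A_j^2$ as $\omega\to\infty$. Every smooth function is a difference of two smooth squares, so we may take $C_j=|Z_{2j}|^2-|Z_{2j-1}|^2$.
\end{proof}

Let $V=W(\nu;c,c')$ with $c_j=C_j[u']$. It is important that $V$ involves only derivatives of $u$, and not $u$ itself: the value of $u$ will serve as a large frequency. Write $\cH=\partial_t-\Delta$ and
\[
Y_K=1+\nu^2+\sum_{1\le|\alpha|\le K}(\partial^\alpha u)^2.
\]
For polynomials $a$ and $g$ in $u$ and its derivatives, with $a$ real and $g$ vanishing at the origin,
\begin{equation}\label{e:basic-b}
\ddt\int a|g|^2=\int\big(-2a|\nabla g|^2+a^\sharp|g|^2+2a\operatorname{Re}(\bar g\,\cH g)\big).
\end{equation}
With integers $L\geq2$ and $N$ to be chosen, set
\begin{gather*}
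v_l=\partial_1^{N+l}u,\qquad v=v_L,\qquad\cE=\sum_{j=0}^2(1+u^2)^j|\nabla v_{L-j}|^2,\\
\chi=v'+iuv,\qquad y=v''+u^2v,\qquad\eta=v'+u^2v_{L-1},\\
P_0=3A\big(y^2+V|\chi|^2\big)-|\chi|^2.
\end{gather*}
Note that $(1+u^2)v^2$, $|\chi|^2$ and $\eta^2$ are all at most $2\cE$. Direct computation gives
\begin{equation}\label{e:commutators}
\begin{gathered}
\cH\chi=-2i\nabla u\cdot\nabla v,\qquad\cH y=2|\nabla u|^2v-4\nabla u\cdot\operatorname{Im}\nabla\chi,\\
\cH\eta=-2|\nabla u|^2v_{L-1}-4u\nabla u\cdot\nabla v_{L-1}.
\end{gathered}
\end{equation}

\emph{The case $\nu\notin\cS$.} Choose $K$ and $d$, depending only on $V$, large enough for the next two estimates, and with $2d\geq\deg V$. By \eqref{e:basic-b} and \eqref{e:commutators},
\[
\ddt\int P_0\le\int\big[3|\nabla\chi|^2-6A(|\nabla y|^2+V|\nabla\chi|^2)\big]+C\int Y_K^d(y^2+\cE).
\]
Next, $(\partial_1-iu)\chi=y+iu'v$, and so
\[
(\partial_1-iu)\partial_l\chi=\partial_ly+i\partial_l(u'v)+i(\partial_lu)\chi.
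\]
Applying Lemma \ref{l:arithmetic}(i) on lines to $e^{-i\int u\,\mathrm{d}x_1}\partial_l\chi$, we get
\[
\int|\nabla\chi|^2\le2A\int\big(|\nabla y|^2+V|\nabla\chi|^2\big)+C\int Y_K^d\cE.
\]
Hence $\ddt\int P_0\le C\int Y_K^d(y^2+\cE)$.

We now absorb these errors. Since $y=\eta'-2uu'v_{L-1}$, \eqref{e:basic-b} and \eqref{e:commutators} give
\[
\ddt\int Y_K^d\eta^2\le-\int Y_K^dy^2+C\int Y_{K+2}^{d+1}\cE.
\]
For $0\le j\le2$ and $0\le l\le L-j$, let $K_l=K+2+2(L-l)$ and
\[
a_{j,l}=(u^2+Y_{K_l})^j\,Y_{K_l}^{d+1}.
\]
Then $Y_{K+2}^{d+1}\cE\le\sum_ja_{j,L-j}|\nabla v_{L-j}|^2$. The operation $\sharp$ raises neither the total degree nor the degree in the undifferentiated variable $u$. Therefore $|a_{j,l}^\sharp|\le Ca_{j,l-1}$ for $l\geq1$, and
\[
\ddt\int a_{j,l}v_l^2\le-2\int a_{j,l}|\nabla v_l|^2+C\int a_{j,l-1}|\nabla v_{l-1}|^2.
\]
Finally, $\Phi=(u^2+Y_{K_0}+v_0^2)^{d+4}-(1+\nu^2)^{d+4}$ is a convex function of solutions of the heat equation, and as in \eqref{e:convex-a},
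\[
\ddt\int\Phi\le-2\int a_{j,0}|\nabla v_0|^2\qquad(j=0,1,2).
\]
Choosing positive integer coefficients successively, in order of decreasing $l$, we obtain a polynomial
\[
P=P_0+B_1Y_K^d\eta^2+\sum_{j=0}^2\sum_{l=1}^{L-j}B_{j,l}\,a_{j,l}v_l^2+B_0\Phi
\]
such that $Q_\nu=\int P$ is nonincreasing for all $\nu\notin\cS$. Its degree is at most $2d+8$, whatever $L$ and $N$ may be. We take $L=d+4$, and then $N\geq K_0+3$ with $N+L$ divisible by $4$.

\emph{The case $\nu\in\cS$.} Choose $\psi\in C_c^\infty(\R^n)$ with $6A\int(\partial_1\psi)^2<\frac12\int\psi^2$. By Lemmas \ref{l:arithmetic}(ii) and \ref{l:encode}, there is $g\in C_c^\infty(\R^n)$ with $3AV[g]\le\frac12$ on $\operatorname{supp}\psi$. Let $G$ be smooth with $G'=g$. Let $0\le\zeta\in C_c^\infty(\R^n)$ equal $1$ near the supports of $g$ and $\psi$. For large $\lambda$ take the nonnegative initial datum
\[
f=\lambda\zeta+g+\lambda^{-N}\psi\cos\theta,\qquad\theta=\lambda x_1+G.
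\]
We compute $Q_\nu'(0)$ from \eqref{e:basic-b} and the hessian of $\Phi$. Away from the supports of $g$ and $\psi$ we have $f=\lambda\zeta$, and the contribution is $O(\lambda^{2d+8})=O(\lambda^{2L})$.

On these supports $u=\theta'+O(\lambda^{-N})$, the derivatives of $u$ of orders $1,\dots,N$ are bounded, and $V=V[g]+o(1)$. Also
\[
v_l=\lambda^l\operatorname{Re}\big(i^{N+l}e^{i\theta}\beta_l\big)+\partial_1^{N+l}g,
\]
where $\beta_l=\psi+O(\lambda^{-1})$ in $C^\infty$. The identity
\[
\big(\partial_1^2+(\theta')^2\big)(e^{i\theta}\beta)=e^{i\theta}(2i\theta'\beta'+i\theta''\beta+\beta'')
\]
then shows that
\[
y=-2\lambda^{L+1}\psi'\sin\theta+O(\lambda^L),\qquad\chi=i\lambda^{L+1}\psi e^{i\theta}+O(\lambda^L),\qquad\eta=O(\lambda^L).
\]
Taking a gradient costs one factor of $\lambda$. Thus $Y_K^d\eta^2$, the terms $a_{j,l}v_l^2$ (for which $j+l\le L$) and $\Phi$ contribute $O(\lambda^{2L+2})$. By \eqref{e:commutators}, the last two terms of \eqref{e:basic-b} for $P_0$ contribute $O(\lambda^{2L+3})$. What remains gives
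\[
Q_\nu'(0)=2\lambda^{2L+4}\int\big[\psi^2-3A\big(2(\partial_1\psi)^2+V[g]\psi^2\big)\big]+o(\lambda^{2L+4}).
\]
This is positive for large $\lambda$, so $Q_\nu$ is not nonincreasing. \qed

\subsection{Proof of Theorem \ref{t:undecidable}(c)}
Here the integers will be multiplicities of eigenvalues. Let $K$ be the operator on $L^2(\R)$ with kernel $u(t,\cdot,\cdot)$, and let $\tau_i\geq0$ be the eigenvalues of $KK^*$. Then $\Sigma_j=\Sigma_j(u)=\sum_i\tau_i^j$. Evolving for a time $s$ replaces $K$ by $e^{s\Delta}Ke^{s\Delta}$, so each $\Sigma_j$ is nonincreasing. So is $E=\Sigma_1(v)=\int v^2$.

Let $\wp(\tau)=\tau\prod_{l=1}^k(\tau-l)^2$, and let $e_l$ be the Lagrange polynomials for the nodes $0,1,\dots,k$. The quantities
\[
\delta=\sum_i\wp(\tau_i)\geq0,\qquad a_l=\sum_ie_l(\tau_i)\quad(1\le l\le k)
\]
are rational linear combinations of $\Sigma_1,\dots,\Sigma_M$, where $M=2k+1$. Let $n_l$ be the number of $\tau_i$ in $I_l=[l-\frac12,l+\frac12)$, and put $\rho^2=1+\nu^2+\sum_j\Sigma_j^2$.

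We have $|e_l-1_{I_l}|\le C\wp$ on $[0,\frac12)$, and $|e_l-1_{I_l}|\le C\sqrt\wp$ on $[\frac12,\infty)$. At most $2\Sigma_1$ eigenvalues lie in the latter interval, so
\[
|a_l-n_l|\le C\big(\delta+\sqrt{\delta\Sigma_1}\big)\le C\sqrt{\delta\rho}.
\]
Hence $|D(\nu,a)-D(\nu,\mathbf{n})|\le C\rho^{d_0-1}\sqrt{\delta\rho}$, where $\mathbf{n}=(n_1,\dots,n_k)$. For a large integer $B$, the polynomial
\[
q=4D(\nu,a)^2-1+B\delta\rho^{2d_0}
\]
is therefore nonnegative along every solution whenever $\nu\notin\cS$.

Let $R$ be obtained from $q$, regarded as a polynomial in $(\nu,\Sigma_1,\dots,\Sigma_M)$, by replacing each coefficient with its absolute value. Put $Q_\nu=qE+R(1+E^2)$; denominators can be cleared at the end. Then
\[
Q_\nu'=(q+2RE)\,E'+\sum_j\big(E\,\partial_jq+(1+E^2)\,\partial_jR\big)\Sigma_j',
\]
where primes denote time derivatives and $\partial_j=\partial/\partial\Sigma_j$. Since $R\geq0$ and $\partial_jR\geq|\partial_jq|$, this is nonpositive when $\nu\notin\cS$.

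If $\nu\in\cS$, let $\mathbf{n}\in\N^k$ be a zero of $D(\nu,\cdot)$. Take the initial datum $\sum_i\sqrt{\tau_i}\,\varphi_i(x)\varphi_i(y)$ for $u$, where the $\varphi_i$ are disjointly supported nonnegative bumps of unit $L^2$ norm. Let the value $l$ occur $n_l$ times among the $\tau_i$, and include one further small positive $\tau_i$ so that the datum is nonzero. Then $q<-\frac12$ at $t=0$. Give $v$ the initial datum $\varepsilon^{-1/2}\varphi(\cdot/\varepsilon)$, with $\varphi$ a nonnegative bump on $\R^2$. Then $E=O(\varepsilon)$ and $E'=-2\varepsilon^{-1}\|\nabla\varphi\|_2^2$ at $t=0$. So $Q_\nu'(0)>0$ for small $\varepsilon$. \qed

\section{Further results}\label{s:further}

\subsection{Sharp constants for a single solution}
Take $m=k=1$, $L_1=I$ and $p_1=1$, so that $U=u$. In this case the error term of Theorem \ref{t:complete} may be replaced by a constant.

\begin{corollary}\label{c:sharp}
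For $R\in\cA$,
\[
\inf_{\int u=1}\int_{\R^n}uR(\pi)\,\mathrm{d}x=\sup\{\lambda\in\R:R-\lambda\in\cC\}.
\]
If $R$ has rational coefficients, this is a computable real number.
\end{corollary}

\begin{proof}
For $\alpha\neq0$, the element $\pi(\mathrm{He}_\alpha)=\partial^\alpha u/u$ is a divergence. So for every polynomial $g$, $\pi(g)$ differs from the gaussian mean of $g$ by a divergence. In particular, $\Theta_r$ differs by a divergence from a constant that is at most $2^{n/2}$. The identity now follows from Theorem \ref{t:complete}, applied to $R$ minus the infimum.

For rational $\lambda$, the existence of a representation of $R-\lambda$ in $\cC$ of a given size is decidable, by Tarski's decision procedure for the real field \cite{Tarski}. This enumerates lower bounds converging to the infimum. Upper bounds converging to it come from finitely supported inputs with rational atoms and weights. These are dense, and their integrals can be computed to any accuracy.
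\end{proof}

For each $s\geq1$, the quantity $t^s\frac{\mathrm{d}^s}{\mathrm{d}t^s}\int u\log u$ has the form $\int uR$. Hence the best upper and lower bounds on all of these derivatives of the entropy, in every dimension, are limits of semidefinite programmes. Every valid bound that is not sharp has a finite algebraic proof.

\subsection{Incompleteness}

\begin{corollary}\label{c:incomplete}
The following hold in each case of Theorem \ref{t:undecidable}.
\begin{enumerate}
\item[(i)] Any procedure that effectively lists monotone quantities with integer coefficients omits infinitely many of them, all of bounded order and degree.
\item[(ii)] For a suitable bound on the order and degree, the convex cone of real polynomials that give monotone quantities is not semialgebraic.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $\cS$ be recursively enumerable but not computable. A procedure listing all but finitely many of the monotone $Q_\nu$ would make $\N\setminus\cS$ recursively enumerable, which is impossible. For (ii), let $\cS$ be the set of even numbers. The set of real $\nu$ for which $Q_\nu$ is monotone then has infinitely many connected components.
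\end{proof}

Part (i) applies to any effective system of closure rules, and equally to the quantities provably monotone in any sound, effectively axiomatised theory. It also applies to the quantities for which $\dot P_t$ has, for every $t$, an exact representation in $\cC$ of size bounded independently of $t$. These can be listed by Tarski's procedure. In this sense the error term in Theorem \ref{t:complete} cannot be dispensed with.

\section{Contextual remarks}\label{s:context}

The systematic use of integration by parts to find Lyapunov functionals was developed by J\"ungel and Matthes \cite{JM}. Cheng and Geng \cite{CG}, and Zhang, Anantharam and Geng \cite{ZAG}, combined it with sums of squares to study higher derivatives of the entropy, a problem going back to McKean \cite{McKean}. These methods give sufficient conditions. As far as we know, neither a complete calculus nor an undecidability theorem was previously available for monotonicity under the heat flow.

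The description of derivatives of solutions by conditional moments is standard in estimation theory \cite{GWSV}. For fractional powers of solutions, a closely related formalism appears in \cite{BCT} and \cite{Tao}. Perturbations such as $\Theta_r$, and their use with Nussbaum's theorem, come from Lasserre \cite{Lasserre}; Klep, Magron and Vol\v{c}i\v{c} \cite{KMV} used them for polynomials in the moments of a measure. The additional point in Theorem \ref{t:complete} is that a positive functional annihilating divergences is stationary in the sense of \eqref{e:invariance}, and so can be localised to genuine solutions. That identity is a continuous form of the mass transport principle \cite{AL}.

Our two theorems have counterparts in extremal graph theory: the weak Positivstellensatz of Lov\'asz and Szegedy \cite{LS}, and the undecidability theorem of Hatami and Norine \cite{HN}. The nonnegativity of $q$ in case (c) is an inequality of the kind studied in \cite{HN} and \cite{BRW}; what is added here is its conversion into a monotonicity statement. The use of periodicity to detect integers goes back to Richardson \cite{Richardson}.

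\subsection{Limitations}
Theorem \ref{t:complete} gives no bound on the degrees needed for a given $\varepsilon$. It treats the inputs $\mu_j$ as independent, and it does not cover sums of solutions composed with different linear maps, as arise in the Kakeya problem. The quantities in Theorem \ref{t:undecidable} are of very high order and degree, and we do not know the least order at which undecidability sets in. Case (a) remains open for $n=1$.

\end{document}
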